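\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\capt}{\mathrm{capt}}
\newcommand{\expect}[1]{\mathbb{E}\left[ #1 \right]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof for the capture time of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonato, Gordinowicz, Kinnersley, and Pra{\l}at showed that the game of Cops and Robbers on the $n$-dimensional hypercube has capture time $\Theta(n\ln n)$. We give a short, self-contained proof, in which the cops follow one balancing rule and the robber follows one potential function. With a further argument, we also confirm their conjecture that the capture time is $(\frac12+o(1))n\ln n$.
\end{abstract}

\maketitle

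\section{Introduction}

In the game of Cops and Robbers, whose rules are recalled at the end of this section, a team of cops chases a robber along the edges of a graph. The \emph{cop number} measures how many cops this takes, and the \emph{capture time} measures how many rounds those cops need. The book~\cite{BN} is a general reference for the game.

The study of capture time began with graphs of cop number one~\cite{BGHK,Gav}, and Mehrabian~\cite{Meh} then determined it for Cartesian products of two trees. For the hypercube $Q_n$, Maamoun and Meyniel~\cite{MM} found the cop number to be $\ceil{(n+1)/2}$, and Bonato, Gordinowicz, Kinnersley, and Pra{\l}at~\cite{BGKP} found the order of the capture time. Our main purpose is to give a simpler proof of their theorem.

\begin{theorem}[\cite{BGKP}]\label{main}
The hypercube satisfies $\capt(Q_n)=\Theta(n\ln n)$.
\end{theorem}

The upper bound in~\cite{BGKP} is $(1+o(1))n\lg n$. The cops are organized into squads that split according to the binary expansions of the coordinates, and they finish by playing strategies for products of two trees, with a case distinction on the parity of $n$. The lower bound is $(\frac12-o(1))n\ln n$. It is proved by finding an optimal reply to a randomly moving robber and then establishing a tail inequality for the coupon-collector problem. That proof was extended to larger numbers of cops in~\cite{BPPR}.

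Our proof needs none of these steps. In Section~\ref{up}, we count for each coordinate the cops who disagree with the robber there. The largest count can be lowered from $m+1$ to $m$ in about $n/m$ rounds, so a harmonic sum gives the upper bound $n\ln n+O(n)$. In Section~\ref{lower}, the robber keeps a sum of weights small, and one averaging inequality controls its growth against every cop strategy. These two sections are the whole proof of Theorem~\ref{main}. They do not cover the extension of the upper bound to other Cartesian products that is given in~\cite{BGKP}.

Section~\ref{constant} is a supplement. It combines our balancing rule with a randomized opening to prove the conjecture of~\cite{BGKP} on the leading constant, for which we know of no earlier proof.

\begin{theorem}\label{sharp}
The hypercube satisfies $\capt(Q_n)=\frac12 n\ln n+O(n\ln\ln n)$.
\end{theorem}

Several of our ingredients have precedents. The final position of our cops, each responsible for two coordinates, is essentially that of~\cite{MM,BGKP}. The use of parity when passing is forbidden is familiar; see, for example,~\cite{GKS}. The random robber, and the observation that he approaches a cop at distance $2b$ with probability $2b/n$, come from~\cite{BGKP}. Bal, Bonato, Kinnersley, and Pra{\l}at~\cite{BBKP} averaged a potential over a random robber move, with weights built from reciprocals of binomial coefficients, to bound the lazy cop number of $Q_n$. We use their method with different weights.

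\subsection{Definitions and notation}

The game is due to Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Q}, and the cop number to Aigner and Fromme~\cite{AF}. In round $0$, the $k$ cops choose vertices of a graph $G$, and then the robber chooses one. In every later round the cops move first and the robber second. A move takes a player to an adjacent vertex or is a \emph{pass}, and all cops may move at once. The robber is \emph{captured} when he shares a vertex with a cop. The cop number $c(G)$ is the least $k$ for which the cops can force a capture. For $k\ge c(G)$, we let $\capt_k(G)$ be the least $t$ for which they can force one by round $t$, and we put $\capt(G)=\capt_{c(G)}(G)$.

The vertex set of $Q_n$ is $\{0,1\}^n$, and moving along an edge flips one coordinate. We write $\ln$ and $\lg$ for logarithms to the bases $e$ and $2$.

\section{Upper bound}\label{up}

Put $N=n+1$ and $k=\ceil{N/2}$. We play with $k$ cops, and this is allowed because $c(Q_n)\ge k$ by~\cite{MM}. (Indeed, the closed neighbourhood of an unoccupied vertex has $N$ vertices, and each cop occupies or is adjacent to at most two of them. So against fewer than $N/2$ cops the robber always has a safe vertex to go to.)

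For bookkeeping, give every player an extra coordinate, which is flipped whenever that player passes. Every move then flips exactly one of $N$ coordinates. The \emph{errors} of a cop are those of the $N$ coordinates in which he differs from the robber. A cop with no errors has captured the robber.

The cops start anywhere. Once the robber has chosen his vertex, set the extra coordinates so that each cop has an odd number of errors. Every cop then has an odd number of errors before each of his moves, and an even number after it. In particular, he always has an error to correct, and each of his moves will correct one. In round $1$ he corrects any error. We divide the rest of the game into \emph{steps}, each consisting of a robber move and the cops' reply. Between steps, the \emph{load} of a coordinate is the number of cops for whom it is an error.

\begin{lemma}\label{balance}
Let $m\ge1$. Suppose that all loads are at most $m+1$, and that $h$ of them equal $m+1$. Then the cops can make all loads at most $m$ within $\ceil{h/m}$ steps.
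\end{lemma}

\begin{proof}
Call a coordinate \emph{heavy} if its load is $m+1$. Suppose that the robber flips $j$. Select $m$ heavy coordinates other than $j$, or all of them if there are fewer. Each is an error of $m+1$ cops, so we can greedily assign to the selected coordinates distinct cops who have them as errors. These cops correct their assigned coordinates. Every other cop corrects $j$ if it is one of his errors, and corrects any error otherwise.

Now only the assigned cops can have $j$ as an error, so the load of $j$ is at most $m$. No other load has increased, and the selected coordinates are no longer heavy. Thus each step reduces the number of heavy coordinates by at least $m$, or to zero.
\end{proof}

\begin{theorem}\label{upper}
For $n\ge 1$, we have
\[
\capt(Q_n)\le 2+\sum_{m=1}^{k-1}\ceil{\frac Nm}=n\ln n+O(n).
\]
\end{theorem}

\begin{proof}
After the cops' first move, all loads are at most $k$. Apply Lemma~\ref{balance} for $m=k-1,k-2,\ldots,1$ in turn, each time with $h\le N$. All loads are now at most $1$, so the cops' sets of errors are disjoint. These sets have even size, and we may assume that none is empty. Since $2k\ge N$, they are pairs that partition the $N$ coordinates. Whichever coordinate the robber flips next, some cop is left with a single error, and he captures the robber by correcting it.
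\end{proof}

\section{Lower bound}\label{lower}

This section takes place in $Q_n$ itself, with no extra coordinate, and the number $k\ge2$ of cops is arbitrary. Put $r=\ceil{\ln k}$ and $w(b)=\binom{b+r}{r}^{-1}$. Then $w$ is decreasing, $w(0)=1$, and
\begin{equation}\label{ratio}
w(b-1)-w(b)=\frac rb\,w(b)\qquad\text{for } b\ge1.
\end{equation}
A cop at distance $d$ from the robber has \emph{weight} $w(\floor{d/2})$. Let $\Phi_t$ be the total weight of the cops at the end of round $t$. If $\Phi_t<1$, then every cop is at distance at least $2$, so the robber is free and survives the cops' next move.

\begin{lemma}\label{growth}
If $\Phi_t<1$, then however the cops move, the robber has a reply for which $\Phi_{t+1}\le(1+2r/n)\Phi_t$.
\end{lemma}

\begin{proof}
After the cops move, let the robber flip a uniformly random coordinate. Consider a cop who ended round $t$ at distance $2b$ or $2b+1$, where $b\ge1$. His new distance is at least $2b-2$. It is less than $2b$ only if his own move left him within distance $2b$ and the robber then moved towards him, which has probability at most $2b/n$. By~\eqref{ratio}, his expected weight is at most
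\[
w(b)+\frac{2b}{n}\bigl(w(b-1)-w(b)\bigr)=\left(1+\frac{2r}{n}\right)w(b).
\]
Sum over the cops, and choose a reply that is no worse than the average.
\end{proof}

\begin{theorem}\label{lowerbound}
If $k\ge\max\{2,c(Q_n)\}$ and $r=\ceil{\ln k}$, then
\[
\capt_k(Q_n)\ge\frac n2\ln\frac{n}{20r}.
\]
\end{theorem}

\begin{proof}
We may assume that $n>20r$, so that $k\le e^r<e^{n/20}$. Let $d_1,\ldots,d_k$ be the distances from the cops' starting positions to a uniformly random vertex. Then
\[
\expect{\textstyle\sum_i 2^{-d_i}}=k(3/4)^n<2^{-n/3},
\]
because $\frac34e^{1/20}<0.79<2^{-1/3}$. So the robber can start at a vertex with $d_i\ge n/3$ for all $i$. As $\floor{d_i/2}+r\ge n/6$ and $\binom ar\ge(a/r)^r$, we get $\Phi_0\le e^r(6r/n)^r<(20r/n)^r$. By Lemma~\ref{growth} and induction, the robber can maintain
\[
\Phi_t<\left(\frac{20r}{n}\,e^{2t/n}\right)^r\le1
\]
for all $t\le\frac n2\ln\frac n{20r}$. He is not captured in any of these rounds.
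\end{proof}

For $k=c(Q_n)$, and indeed for any number of cops polynomial in $n$, we have $r=O(\ln n)$. The lower bound is then $\frac12n\ln n-O(n\ln\ln n)$. Together with Theorem~\ref{upper}, this proves Theorem~\ref{main}.

\section{The leading constant}\label{constant}

For Theorem~\ref{sharp}, it remains to improve the upper bound. We return to the setting of Section~\ref{up}, with $N=n+1$ coordinates and $k=\ceil{N/2}$ cops, just after the cops' first move. For convenience, play continues even after a capture. Put
\[
L=\ceil{\tfrac12N\ln N}\qquad\text{and}\qquad T=L+N.
\]

We first let one randomized cop play against a sequence of robber moves that is fixed in advance but revealed one move at a time. We then handle all such sequences at once by counting them. Erde~\cite{Erde} also passes from single cops playing against non-adaptive robbers to a team strategy by counting robber walks. The update after a miss in the next proof is a form of reservoir sampling~\cite{Vit}.

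\begin{lemma}\label{onecop}
A single cop has a randomized strategy such that, for every fixed sequence of $T$ robber moves, his number $d$ of errors after $T$ steps satisfies $\expect{2^{d/2}}\le2$.
\end{lemma}

\begin{proof}
Let $D$ denote the cop's set of errors between steps; initially $|D|=2b_0\le N$. The cop maintains a set $A\supseteq D$ of coordinates, starting with $A=D$. Suppose that the robber flips $j$.
\begin{itemize}
\item If $j\in D$ (a \emph{hit}), the cop deletes $j$ from $A$ and corrects a uniformly random element of $D\setminus\{j\}$.
\item If $j\notin D$ (a \emph{miss}), the cop replaces $A$ by $A\cup\{j\}$ and picks $u$ uniformly from this set. He corrects $u$ if $u\in D$, and corrects $j$ otherwise.
\end{itemize}
A hit lowers $|D|$ by $2$, and a miss leaves $|D|$ unchanged. Since the robber's moves are fixed, the history of hits and misses determines $A$ and $|D|$.

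We claim that, conditional on this history, $D$ is uniformly distributed among the subsets of $A$ of its size. This is true initially, and a hit preserves it by symmetry. Conditional on a miss, the old $D$ is uniform among the subsets of $A\setminus\{j\}$ of its size. The new $D$ therefore has a distribution invariant under permutations of $A\setminus\{j\}$, and it contains $j$ with probability $|D|/|A\cup\{j\}|$. So it is uniform in $A\cup\{j\}$, and the claim follows.

Call a step \emph{live} if $j\in A$ when it begins. By the claim, given the history, a live step is a hit with probability $|D|/|A|\ge|D|/N$. Every step that is not live is a miss and enlarges $A$. The size of $A$ starts at $2b_0$, never exceeds $N$, and drops only at hits, by one each time. There are at most $b_0$ hits, so at most $N-2b_0+b_0\le N$ steps are not live. Hence at least $L$ of the $T$ steps are live.

For $1\le s\le L$, let $b_s$ be the value of $|D|/2$ after the $s$th live step. Fix $s<L$, condition on the history before the $(s+1)$st live step, and write $b=b_s$. For $y\ge0$, the conditional expectation of $(1+y)^{b_{s+1}}$ is at most
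\[
(1+y)^b-\frac{2b}{N}\,y(1+y)^{b-1}\le\bigl(1+(1-2/N)y\bigr)^b,
\]
by Bernoulli's inequality. Applying this $L$ times, starting from $y=1$, gives
\[
\expect{2^{b_L}}\le\bigl(1+(1-2/N)^L\bigr)^{b_0}\le(1+1/N)^{N/2}<2.
\]
Since $d/2\le b_L$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let the $k$ cops follow Lemma~\ref{onecop} independently. Their randomness can be drawn in advance: for each cop and each step, take an independent random ordering of the coordinates, and choose from any set its first element in that ordering. For a sequence $\sigma$ of $T$ robber moves, let $S(\sigma)$ be the total number of errors of all cops after playing against $\sigma$. There are $N^T$ such sequences, so by independence
\[
\expect{\textstyle\sum_\sigma 2^{S(\sigma)/2}}\le N^T2^k.
\]
Fix orderings for which the sum is at most $N^T2^k$. This gives a deterministic strategy that uses only the robber's past moves and achieves $S(\sigma)\le2k+2T\lg N$ for every $\sigma$. So however the robber plays, after $T$ steps the total number of errors is at most $MN$, for a positive integer $M=O(\ln^2n)$.

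The cops now finish as in Theorem~\ref{upper}. The total number of errors does not increase from one step to the next, because each cop corrects an error in every step. When Lemma~\ref{balance} is applied with parameter $m$, we therefore have $h\le\min\{N,MN/(m+1)\}$. The number of steps needed to make all loads at most $1$ is thus at most
\[
k+\sum_{m=1}^{M}\frac Nm+\sum_{m>M}\frac{MN}{m(m+1)}\le k+N(2+\ln M)=O(n\ln\ln n).
\]
One more step captures the robber. Hence $\capt(Q_n)\le T+O(n\ln\ln n)=\frac12n\ln n+O(n\ln\ln n)$, and Theorem~\ref{lowerbound} supplies the matching lower bound.
\end{proof}

Our bounds leave open whether the error term in Theorem~\ref{sharp} can be reduced to $O(n)$.

\end{document}
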